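\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\ab}{\mathrm{ab}}

\numberwithin{equation}{section}

\begin{document}

\title{Gradients in a direct product via Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolov, Shemtov and Shusterman proved that a finite index subgroup $U$ of a
product $A \times B$ of finitely generated groups has a generating set of size
$o([A \times B : U])$ as $[A : A \cap U]$ and $[B : B \cap U]$ tend to infinity.
We give a one-page proof, in which Sylow's theorem takes the place of the
classification of finite simple groups.
We also recover their theorem on torsion in the abelianization.
\end{abstract}

\maketitle

\section{Introduction}

The rank gradient, introduced by Lackenby in \cite{L}, compares the number of
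generators of a subgroup with its index.
Writing $d(K)$ for the minimal number of generators of a group $K$, it assigns to
finite index subgroups $U_1, U_2, \dots$ of a finitely generated group $G$ the number
\begin{equation}
\inf_n \frac{d(U_n)-1}{[G:U_n]}.
\end{equation}
Its relation to the cost of measure preserving actions is developed in \cite{AGN, AN, AT}.
For direct products, Nikolov, Shemtov and Shusterman obtained the following
result \cite[Theorem 1.1]{NSS}, of which we give an elementary proof.

\begin{thm} \label{RankThm}
Suppose that $G = A \times B$ with $A$ and $B$ finitely generated.
If $U_1, U_2, \dots$ are subgroups of finite index in $G$ such that
\begin{equation} \label{IndexAssumption}
\lim_{n \to \infty} [A : A \cap U_n] = \lim_{n \to \infty} [B : B \cap U_n] = \infty,
\end{equation}
then
\begin{equation}
\lim_{n \to \infty} \frac{d(U_n)-1}{[G:U_n]} = 0.
\end{equation}
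\end{thm}

The proof in \cite{NSS} goes through a bound on the number of relations of an
arbitrary finite group. That bound rests on work of Mann \cite{M} and on the
presentations of finite simple groups due to Guralnick, Kantor, Kassabov and
Lubotzky \cite{GKKL}, and hence on the classification.
More recently, Khezeli \cite{Kh} showed that a product of two infinite countable
groups has fixed price one, and Slutsky \cite{Sl} found a short proof of this.
Combined with \cite{AN, AT}, their result gives the vanishing of the rank gradient
along Farber sequences. The sequences in Theorem \ref{RankThm} need not be Farber.

Our proof uses only Schreier's bound, the existence of Sylow subgroups, and the
fact that a nontrivial finite $p$-group has a nontrivial center.
As in \cite{NSS}, the task is to generate $N = A \cap U_n$ by few conjugacy classes
of the projection $\bar A$ of $U_n$ to $A$. This is done there by presenting the finite
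group $\bar A/N$. The new point is that it is enough to conjugate by a subgroup
$M$ for which $M/N$ is a single Sylow subgroup of $\bar A/N$.
Schreier's bound for $M$ is smaller than that for $N$ by a factor of $|M/N|$,
while descending from $M$ to $N$ loses only a factor logarithmic in $|M/N|$.
The theorem follows because a large integer has a large prime power divisor.

The other ingredients are not new.
The passage from normal generators of $N$ to generators of $U_n$ is taken from the
proof of \cite[Theorem 3.1]{NSS}, and goes back to the fiber products of Mihailova \cite{Mi}.
Lemma \ref{pLem} is the usual presentation of a $p$-group along a central series
(compare \cite{M}). Both are proved in full below.
There is also an analogy with the use of large finite subgroups to bound cost in
\cite{Ga, Sl}, although our $p$-group is only a section of $G$.

The same lemma yields the second result of Nikolov, Shemtov and Shusterman
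\cite[Theorem 1.2]{NSS}. Here $t(V)$ stands for the torsion subgroup of an abelian group $V$.

\begin{thm} \label{TorsionThm}
In the situation of Theorem \ref{RankThm}, if $A$ and $B$ are finitely presented, then also
\begin{equation}
\lim_{n \to \infty} \frac{\log |t(U_n^{\ab})|}{[G:U_n]} = 0.
\end{equation}
\end{thm}

The original proof of Theorem \ref{TorsionThm} does not use the classification.
For completeness we give a variant of it in Section \ref{TorsionSec}, where the
transfer and Lemma \ref{pLem} replace the estimates for Schur multipliers quoted in \cite{NSS}.
That section plays no part in the proof of Theorem \ref{RankThm}.

\section{Preliminaries}

Logarithms are to base $2$. For a subset $S$ of a group $M$, we write
$\langle S \rangle^M$ for the normal closure of $S$ in $M$.
Schreier's bound (see \cite[6.1.8]{R}) gives
\begin{equation} \label{Schreier}
d(V) \leq d(K)[K:V]
\end{equation}
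whenever $V$ has finite index in a finitely generated group $K$.

\begin{lem} \label{pLem}
Let $M$ be a finitely generated group, and let $N \lhd M$ have index $p^e$ with $p$ prime.
Then $N = \langle S \rangle^M$ for a set $S$ of size at most $(e+1)d(M)$.
\end{lem}

\begin{proof}
Fix a generating set $T$ of $M$ of size $d(M)$, and induct on $e$.
For $e = 0$ take $S = T$.
For $e > 0$, let $N_1/N$ be a central subgroup of order $p$ in $M/N$.
By induction, $N_1 = \langle S_1 \rangle^M$ with $|S_1| \leq e \, d(M)$.
Some $z \in S_1$ lies outside $N$, and so generates $N_1/N$.
After multiplying the other elements of $S_1$ by powers of $z$, we may assume that
they lie in $N$. Then
\begin{equation}
S = \big(S_1 \setminus \{z\}\big) \cup \{z^p\} \cup \{[z,x] : x \in T\}
\end{equation}
is a subset of $N$ of size at most $(e+1)d(M)$.
Put $L = \langle S \rangle^M \leq N$.
The image of $z$ in $M/L$ is central, has order dividing $p$, and normally generates $N_1/L$.
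Hence $[N_1 : L] \leq p = [N_1 : N]$, and $L = N$.
\end{proof}

\section{An upper bound on the number of generators} \label{RankSec}

Let $A$ and $B$ be finitely generated, and let $H$ have finite index in $G = A \times B$.
Denote the projections of $G$ to its factors by $\pi_A, \pi_B$, and put
\begin{gather*}
\bar A = \pi_A(H), \qquad \bar B = \pi_B(H), \qquad N = A \cap H = \Ker(\pi_B|_H), \\
m = [G:H], \qquad a = [A : A \cap H], \qquad b = [B : B \cap H].
\end{gather*}
As $B$ centralizes $A$, we have
\begin{equation} \label{Conj}
hxh^{-1} = \pi_A(h) \, x \, \pi_A(h)^{-1} \qquad (h \in H, \ x \in N),
\end{equation}
and in particular $N \lhd \bar A$.
The subgroup $H$ has index $a$ in $AH = A \times \bar B$ and index $b$ in
$BH = \bar A \times B$, so
\begin{equation} \label{Indices}
[B : \bar B] = m/a, \qquad [A : \bar A] = m/b.
\end{equation}

\begin{thm} \label{BoundThm}
Let $q$ be the largest prime power dividing $b$, with $q = 1$ if $b = 1$. Then
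\begin{equation} \label{MainBound}
\frac{d(H)}{[G:H]} \leq \frac{d(B)}{a} + d(A) \, \frac{2 + \log q}{q}.
\end{equation}
\end{thm}

\begin{proof}
Say $q$ is a power of the prime $p$, and let $M/N$ be a Sylow $p$-subgroup of $\bar A/N$.
By \eqref{Indices}, the order of $\bar A/N$ is $ab/m = b/[B : \bar B]$, a divisor of $b$.
Its $p$-part $[M:N]$ is thus at most $q$, and its $p'$-part $[\bar A : M]$ is at
most $b/q$. Therefore
\begin{equation} \label{IndexOfM}
[A:M] = [A : \bar A][\bar A : M] \leq \frac{m}{b} \cdot \frac{b}{q} = \frac{m}{q}.
\end{equation}

By Lemma \ref{pLem}, $N = \langle S \rangle^M$ with $|S| \leq (1 + \log q)d(M)$.
Choose $T \subseteq H$ of size $d(M)$ such that $\pi_A(T)$ generates $M$, and
$R \subseteq H$ of size $d(\bar B)$ such that $\pi_B(R)$ generates $\bar B$.
By \eqref{Conj}, the subgroup $\langle S \cup T \rangle$ contains all $M$-conjugates
of $S$, so it contains $N$.
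Since $R$ generates $H$ modulo $N$, the set $R \cup S \cup T$ generates $H$.
Using \eqref{Schreier}, \eqref{Indices} and \eqref{IndexOfM}, we get
\[
d(H) \leq d(\bar B) + (2 + \log q) \, d(M)
\leq d(B) \frac{m}{a} + (2 + \log q) \, d(A) \frac{m}{q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{RankThm}]
Take $H = U_n$, so that $a, b \to \infty$ by \eqref{IndexAssumption}.
The integer $b$ is a product of distinct prime powers not exceeding $q$, so
$b \leq q!$ and $q \to \infty$.
Hence the right hand side of \eqref{MainBound} tends to $0$, as does $1/[G:U_n] \leq 1/a$.
\end{proof}

To compare \eqref{MainBound} with the estimates in \cite{NSS}, suppose that $H$
projects onto both factors, so that $a = b = m$.
If $m$ is a power of a fixed prime, we obtain $d(H) = O(\log m)$, which is the
order of growth of the examples in \cite[Section 4]{NSS}.
For general $m$, the classification gives $d(H) = O(m^{3/7})$ by \cite[Theorem 3.1]{NSS}.
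Our argument does not recover this rate, and Theorem \ref{RankThm} does not require it.

\section{An upper bound on torsion in the abelianization} \label{TorsionSec}

We keep the notation of Section \ref{RankSec}, put $\ell = \log m$, and write $K'$
for the derived subgroup of a group $K$.

\begin{lem} \label{TorsionLem}
We have
\begin{equation}
|t(H^{\ab})| \leq |t(\bar A^{\ab})| \cdot |t(\bar B^{\ab})| \cdot m^{\ell(\ell+1)}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to show that the kernel $C$ of $H^{\ab} \to \bar A^{\ab} \times \bar B^{\ab}$
has order at most $m^{\ell(\ell+1)}$.
Since $\pi_B(H') = \bar B'$, every element of $C$ has a representative $h \in N$,
and then $h = \pi_A(h) \in \bar A'$.
Also $[\bar A, N] = [H,N] \leq H'$ by \eqref{Conj}.
So $C$ is a quotient of $D = Z \cap E'$, where
\[
E = \bar A/[\bar A, N], \qquad Z = N/[\bar A, N].
\]
The subgroup $Z$ is finitely generated, central, and of index at most $m$ in $E$.

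For $Z \leq P \leq E$, the transfer is a homomorphism $E \to P/P'$ that sends each
$z \in Z$ to $z^{[E:P]}P'$ (see \cite[Section 10.1]{R}). It kills $E'$, so
\begin{equation} \label{Transfer}
z^{[E:P]} \in P' \qquad (z \in D).
\end{equation}
Taking $P = Z$ shows that $D$ is a finite abelian group of exponent at most $m$.

Now fix a prime $p$, and let $P/Z$ be a Sylow $p$-subgroup of $E/Z$, of order $p^e$ say.
Then $e \leq \ell$, and $P = XZ$ for a subgroup $X$ with $d(X) \leq e$.
As $P' = X'$ and $p \nmid [E:P]$, it follows from \eqref{Transfer} that the Sylow
$p$-subgroup $D_p$ of $D$ lies in $X \cap Z$.
The latter is central of index $p^e$ in $X$, so Lemma \ref{pLem} gives
\[
d(D_p) \leq d(X \cap Z) \leq e(e+1) \leq \ell(\ell+1).
\]
Thus $d(D) = \max_p d(D_p) \leq \ell(\ell+1)$, and $|C| \leq |D| \leq m^{\ell(\ell+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TorsionThm}]
Fix finite presentations of $A$ and $B$, each with at most $r$ relators, of length
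at most $\lambda$, where $\lambda \geq 1$.
By Reidemeister--Schreier rewriting, a subgroup $V$ of index $j$ in $A$ or in $B$ has a
finite presentation with at most $rj$ relators, of length at most $\lambda$.
If the corresponding relation matrix of $V^{\ab}$ has rank $s$, then $|t(V^{\ab})|$
is the greatest common divisor of its $s \times s$ minors.
Hadamard's inequality now gives the standard estimate
$|t(V^{\ab})| \leq \lambda^s \leq \lambda^{rj}$.
Applying it to $\bar A$ and $\bar B$, we deduce from Lemma \ref{TorsionLem} and
\eqref{Indices} that
\begin{equation}
\frac{\log |t(H^{\ab})|}{[G:H]} \leq
\Big(\frac{1}{a} + \frac{1}{b}\Big) r \log \lambda + \frac{(\log m)^2(1 + \log m)}{m}.
\end{equation}
For $H = U_n$ we have $a, b, m \to \infty$, so the right hand side tends to $0$.
\end{proof}

\end{document}
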